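# Exact Rényi Common Information below Order One

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exact Rényi common information of order $\alpha$ is the least Rényi entropy of common randomness from which two terminals can generate a given joint distribution. It interpolates between the logarithm of the nonnegative rank ($\alpha=0$) and the exact common information ($\alpha=1$). We give a single-letter formula for its rate at orders below one. For every finite source with full support, the formula holds on an interval $[\alpha_0,1)$, with an $O(\log n)$ remainder. If each probability has to be reproduced only up to a factor $1+o(1)$, the formula holds for every finite source and every $\alpha\in[1/2,1)$, and the threshold $1/2$ is sharp. For the doubly symmetric binary source (DSBS) we evaluate the formula in closed form and show that $\alpha_0$ must depend on the source. The proofs use a change of measure, a chain rule for dependent pairs, and a stopping rule that makes an approximate code exact.

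## I. Introduction

Two terminals observe a common random variable $W$ and, without communicating, must output sequences $X^n$ and $Y^n$ with joint law $\pi^{\otimes n}$. Wyner [1] found the least rate of $W$ for approximate generation. Kumar, Li, and El Gamal [2] asked for the least entropy rate under exact generation. Yu and Tan [3] solved this problem for the DSBS and gave a general single-letter upper bound, which Yu [4] recently proved tight for all finite sources. Approximation in Rényi divergence was studied in [5], [6].

Replacing $H(W)$ by the Rényi entropy $H_\alpha(W)$ gives the *exact Rényi common information*, the logarithm of the *nonnegative $\alpha$-rank* of Yu and Tan; see [3], [7, Section 7], and [6, Section III]. For $0<\alpha<1$ it governs the exponential moments of the description length of $W$ [8]. At $\alpha=0$ its rate is the logarithm of the asymptotic nonnegative rank [9]. Orders below one are sensitive to exponentially unlikely source sequences, so arguments confined to typical sequences do not reach them. We know of no earlier evaluation of this rate at an order in $(0,1)$ for any dependent source with full support.

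### A. Our Contributions

We introduce a single-letter quantity $\Lambda_\alpha(\pi)$ and prove three results.

1. For every finite source and every $\alpha\in[1/2,1)$, it is the optimal Rényi entropy rate under vanishing entrywise relative error. At every order below $1/2$, this fails for some source.
2. For every source with full support, it is the rate of the exact Rényi common information on an interval $[\alpha_0,1)$. The formula of [4] is its limit as $\alpha\uparrow1$.
3. For the DSBS it has a closed form. At small correlation $\rho$ this is $O(\rho)$, whereas the exact rate is $\rho^{\alpha+o(1)}$. Thus the equivalence of exact and max-divergence synthesis, proved at order one in [3], fails at every order in $[1/2,1)$.

### B. Notations

All alphabets are finite, logarithms are natural, and $\bar a=1-a$. We write $Z=(X,Y)$ and $\mathcal S=\operatorname{supp}\pi$. Matrices are indexed by $z=(x,y)$, and their products, powers, and inequalities are entrywise. The sum of the entries of $A$ is $|A|$, and $\langle L,A\rangle=\sum_zL(z)A(z)$. *Rank one* means of the form $u\otimes v$ with $u,v\ge0$. A *rectangle* is a product set contained in $\mathcal S$.

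A *decomposition* $P$ of $\pi$ is a finite family of rank-one matrices with $\sum_wA_w=\pi$. We identify it with the law $P_{WZ}(w,z)=A_w(z)$, under which $X\leftrightarrow W\leftrightarrow Y$.

A distribution $\mu$ is *rectangular* if its support lies in a rectangle. For such $\mu$, the maximal cross-entropy of [3] is
$$
\mathcal H(\mu):=\max_{\gamma\in\mathcal C(\mu_X,\mu_Y)}\mathbb E_\gamma\log\frac1\pi
=\min_{B\le\pi,\ B\text{ rank one}}\mathbb E_\mu\log\frac1B. \tag{1}
$$
Here $\mathcal C$ denotes the set of couplings, and the equality is Kantorovich duality. The function $\mathcal H$ is Lipschitz on the distributions on each rectangle. On product alphabets, these notions refer to the product source.

### C. Problem Formulation

A *synthesis code* of length $n$ is a law $P_WP_{X^n|W}P_{Y^n|W}$. For $\alpha\in[0,1)$, we measure its common randomness by
$$
H_\alpha(W)=\frac1{1-\alpha}\log\sum_wP_W(w)^\alpha,\qquad 0^0:=0.
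$$
Let $G_\alpha(\pi^{\otimes n})$ be the least value of $H_\alpha(W)$ over codes with $P_{Z^n}=\pi^{\otimes n}$. By subadditivity, the *exact rate*
$$
\overline G_\alpha(\pi):=\lim_n\tfrac1nG_\alpha(\pi^{\otimes n})=\inf_n\tfrac1nG_\alpha(\pi^{\otimes n})
$$
exists.

A code has *relative error* $\Delta_n$ if
$$
e^{-\Delta_n}\pi^{\otimes n}\le P_{Z^n}\le e^{\Delta_n}\pi^{\otimes n}.
$$
Equivalently, the Rényi divergences of all orders in $[-\infty,\infty]$ are at most $\Delta_n$ in absolute value. Let $R_\alpha(\pi)$ be the infimum of $\limsup_n\frac1nH_\alpha(W)$ over code sequences with $\Delta_n\to0$. Define $\widetilde R_\alpha(\pi)$ in the same way with $\Delta_n=o(n)$. Then
$$
\widetilde R_\alpha(\pi)\le R_\alpha(\pi)\le\overline G_\alpha(\pi). \tag{2}
$$

## II. Main Results

For rectangular $\mu$, define
$$
\Phi_\alpha(\mu):=\alpha H(\mu_X)+\alpha H(\mu_Y)-H(\mu)+(1-\alpha)\mathcal H(\mu).
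$$
For a distribution $Q$ on $\mathcal S$ and a decomposition $P$ of $\pi$, set $Q_{WZ}=QP_{W|Z}$ and
$$
J_\alpha(Q,P):=\sum_wQ_W(w)\Phi_\alpha(Q_{Z|W=w})-D(Q\|\pi).
$$
The Markov condition holds under $P$, but in general not under $Q_{WZ}$. Our formula is
$$
\Lambda_\alpha(\pi):=\frac1{1-\alpha}\max_Q\min_PJ_\alpha(Q,P). \tag{3}
$$
At $Q=\pi$ we have $J_\alpha(\pi,P)=(1-\alpha)\Psi(P)$, where
$$
\Psi(P):=\sum_wP_W(w)\big[\mathcal H(P_{Z|W=w})-H(P_{Z|W=w})\big].
$$
The theorem of [4] states that the exact common information is $\min_P\Psi(P)$.

We also use a simpler expression. For matrices with $\operatorname{supp}A\subseteq\operatorname{supp}B$, put
$$
\|A\|_B:=\Big(\sum_{z\in\operatorname{supp}A}A(z)^{1/\alpha}B(z)^{1-1/\alpha}\Big)^{\alpha}.
$$
At $\alpha=0$ this means $\max A/B$. If the inclusion of supports fails, $\|A\|_B:=\infty$. Define
$$
\zeta_\alpha(\pi):=\min\sum_w\|A_w\|_{B_w},\qquad
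\Lambda^{\rm UB}_\alpha(\pi):=\frac{\log\zeta_\alpha(\pi)}{1-\alpha}, \tag{4}
$$
where the minimum is over decompositions $(A_w)$ of $\pi$ and rank-one matrices $B_w\le\pi$. Hölder's inequality gives $\|A_w\|_{B_w}\ge|A_w|$, so $\zeta_\alpha\ge1$.

In both (3) and (4) it suffices to take $|\mathcal W|\le|\mathcal S|$. Indeed, each summand is positively homogeneous in $A_w$, so optimizing over rescalings of the $A_w$ is a linear program with $|\mathcal S|$ equality constraints. The extrema are then attained, by compactness and semicontinuity.

**Theorem 1 (Synthesis with Relative Error).**

1. *For every finite source and every $\alpha\in[1/2,1)$,*
$$
\widetilde R_\alpha(\pi)=R_\alpha(\pi)=\Lambda_\alpha(\pi).
$$
*Moreover, $\Lambda_\alpha(\pi_1\otimes\pi_2)=\Lambda_\alpha(\pi_1)+\Lambda_\alpha(\pi_2)$, and $G_\alpha(\pi^{\otimes n})\ge n\Lambda_\alpha(\pi)$ for all $n$.*
2. *For every $\alpha\in[0,1/2)$, we have $R_\alpha(\pi)\le\Lambda_\alpha(\pi)$, with strict inequality for some finite source.*

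For exact synthesis we need a condition that every dependent source with full support satisfies.

**Condition 1:** There is $z_0\in\mathcal S$ such that $\pi$ has rank at least two on every maximal rectangle containing $z_0$.

**Theorem 2 (Exact Rényi Common Information).** *Suppose that $\pi$ has full support or satisfies Condition 1. Then there is $\alpha_0=\alpha_0(\pi)<1$ such that, for every $\alpha\in[\alpha_0,1)$,*
$$
\overline G_\alpha(\pi)=\Lambda_\alpha(\pi)=\Lambda^{\rm UB}_\alpha(\pi).
$$
*More precisely, $0\le G_\alpha(\pi^{\otimes n})-n\Lambda_\alpha(\pi)\le O(\log n)$, with a constant depending on $\pi$ and $\alpha$.*

Now let $\pi=\frac12\begin{pmatrix}\bar\epsilon&\epsilon\\ \epsilon&\bar\epsilon\end{pmatrix}$ be the DSBS with $0<\epsilon<1/2$. Put $\rho=1-2\epsilon$ and $a=(1-\sqrt\rho)/2$, so that $\epsilon=2a\bar a$.

**Theorem 3 (The DSBS).**

1. *For every $\alpha\in[1/2,1)$,*
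$$
\Lambda_\alpha(\pi)=\log\frac2{\bar\epsilon}+\frac{2\alpha}{1-\alpha}\log\Big(\bar a^{1/\alpha}+a^{1/\alpha}(\bar\epsilon/\epsilon)^{1/\alpha-1}\Big)\le3\rho. \tag{5}
$$
2. *For every fixed $\alpha\in(0,1)$, as $\rho\downarrow0$,*
$$
(1-o(1))\Big(\frac{\rho}{e\log(1/\rho)}\Big)^\alpha\le(1-\alpha)\overline G_\alpha(\pi)\le2\rho^\alpha. \tag{6}
$$

By Theorem 2, the expression in (5) is the exact rate of the DSBS for $\alpha$ near one. By (6), at any fixed $\alpha\in[1/2,1)$ the ratio $\overline G_\alpha/\Lambda_\alpha$ tends to infinity as $\rho\downarrow0$. Hence no single $\alpha_0<1$ works for all sources, even binary ones.

## III. Discussion

The quantity $\Lambda_{1/2}$ is an additive lower bound on $\log\operatorname{rank}_+$. It is at least the exact common information, and hence at least the Wyner bound studied in [10]. It is also robust: any matrix within an entrywise factor $e^{o(n)}$ of $\pi^{\otimes n}$ has nonnegative rank at least $e^{n\Lambda_{1/2}(\pi)-o(n)}$.

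Several ingredients have antecedents. The coupling in Lemma 1 adapts the opposite-order coupling of [4]. There the two terminals are independent given $W$. Our change of measure makes them dependent, and the resulting mutual information term has coefficient $2\alpha-1$. This is the source of the threshold $1/2$. Rank-one matrices dominated by the target appear in the nonnegative rank bounds of Fawzi and Parrilo [11]. The norm in (4) is a Rényi divergence of order $1/\alpha$ in exponential form, and the same order governs exact sampling with free shared randomness [12]. Completing an approximate code by a residual goes back to [2], [3]. Below order one the residual must be exponentially small, with an exponent that does not shrink as the rate approaches the optimum. Section V achieves this.

We do not determine $\overline G_\alpha$ below $\alpha_0$, or for general sources violating Condition 1. We also do not determine $R_\alpha$ for $\alpha<1/2$, where Section IV-C shows that zero-error codes affect the answer.

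## IV. Proof of Theorem 1

With all quantities evaluated under $Q_{WZ}$, we have
$$
J_\alpha(Q,P)=I(W;Z)+\alpha H(X|W)+\alpha H(Y|W)+(1-\alpha)\,\mathbb E\,\mathcal H(Q_{Z|W})+\mathbb E\log\pi(Z). \tag{7}
$$
Each term is continuous and concave in $Q$. For the fourth term, this holds because it is the value of a linear maximization whose right-hand sides are linear in $Q$. Time sharing between decompositions, with the choice included in $W$, averages the values of $J_\alpha$. Fan's minimax theorem [13] therefore gives
$$
(1-\alpha)\Lambda_\alpha(\pi)=\inf_P\max_QJ_\alpha(Q,P). \tag{8}
$$

### A. Converse

**Lemma 1 (Chain Rule).** *If the law $\mu$ of $(X_1X_2,Y_1Y_2)$ is rectangular for $\pi_1\otimes\pi_2$, then*
$$
\Phi_\alpha(\mu)\ge\mathbb E\,\Phi_\alpha(\mu_{Z_1|Y_2})+\mathbb E\,\Phi_\alpha(\mu_{Z_2|X_1})+(2\alpha-1)I(X_1;Y_2).
$$

*Proof.* Let $\gamma^{y_2}$ attain $\mathcal H(\mu_{Z_1|y_2})$, and let $\gamma^{x_1}$ attain $\mathcal H(\mu_{Z_2|x_1})$. Set
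$$
\gamma(z_1,z_2)=\mu(x_1,y_2)\,\gamma^{y_2}(y_1|x_1)\,\gamma^{x_1}(x_2|y_2).
$$
Under $\gamma$, the pair $(Z_1,Y_2)$ has law $\mu(y_2)\gamma^{y_2}(z_1)$, and $(X_1,Z_2)$ has law $\mu(x_1)\gamma^{x_1}(z_2)$. So $\gamma$ couples $\mu_{X_1X_2}$ and $\mu_{Y_1Y_2}$, and
$$
\mathcal H(\mu)\ge\mathbb E\,\mathcal H(\mu_{Z_1|Y_2})+\mathbb E\,\mathcal H(\mu_{Z_2|X_1}).
$$
Write $\iota=I(X_1;Y_2)$. The chain rule and submodularity of entropy give
$$
\begin{aligned}
H(X_1X_2)+H(Y_1Y_2)&=H(X_1|Y_2)+H(Y_1|Y_2)+H(X_2|X_1)+H(Y_2|X_1)+2\iota,\\
H(Z_1Z_2)&\le H(Z_1|Y_2)+H(Z_2|X_1)+\iota.
\end{aligned}
$$
Substituting these three relations into $\Phi_\alpha(\mu)$ proves the lemma. ∎

Let $\alpha\ge1/2$. Splitting off one coordinate at a time, we obtain for every rectangular $n$-letter law
$$
\Phi_\alpha(\mu)\ge\sum_{i=1}^n\mathbb E\,\Phi_\alpha\big(\mu_{Z_i|X^{i-1}Y_{i+1}^n}\big). \tag{9}
$$

Fix $Q$ with support $\mathcal S$. Let $K=Q/\pi$ on $\mathcal S$ and $K=1$ elsewhere. Consider codes with $\Delta_n=o(n)$, and write $A_w(z^n)=P_{WZ^n}(w,z^n)=u_w(x^n)v_w(y^n)$. Define the probability law
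$$
\nu(w,z^n)=A_w(z^n)K^{\otimes n}(z^n)/C_n.
$$
The error constraint gives $|\log C_n|\le\Delta_n$ and $\nu_{Z^n}\le e^{2\Delta_n}Q^{\otimes n}$.

Put $\mu_w=\nu_{Z^n|W=w}$ and $\ell_w=\mathbb E_{\mu_w}\log A_w$. Since $A_w$ has rank one, $\ell_w=\mathbb E_\gamma\log A_w$ for every coupling $\gamma$ of the marginals of $\mu_w$. The independent coupling and Jensen's inequality give
$$
\log|A_w|\ge\ell_w+H(\mu_{w,X^n})+H(\mu_{w,Y^n}).
$$
The optimal coupling in (1), together with $A_w\le e^{\Delta_n}\pi^{\otimes n}$, gives $-\ell_w\ge\mathcal H(\mu_w)-\Delta_n$. Writing $\alpha\ell_w=\ell_w-(1-\alpha)\ell_w$, we get
$$
\alpha\log|A_w|\ge\ell_w+H(\mu_w)+\Phi_\alpha(\mu_w)-\Delta_n.
$$
Next, Jensen's inequality gives $\log\sum_w|A_w|^\alpha\ge H(\nu_W)+\alpha\mathbb E_\nu\log|A_W|$. By the definition of $\nu$,
$$
H(\nu_W)+\mathbb E_\nu[\ell_W+H(\mu_W)]=\log C_n-\mathbb E_\nu\log K^{\otimes n}.
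$$
Hence the Rényi entropy of the original code satisfies
$$
(1-\alpha)H_\alpha(W)\ge\mathbb E_\nu\Phi_\alpha(\mu_W)-\mathbb E_\nu\log K^{\otimes n}-2\Delta_n.
$$

Let $I$ be an independent uniform index in $\{1,\dots,n\}$. Put $U=(I,W,X^{I-1},Y_{I+1}^n)$, and let $\bar\nu$ be the law of $Z_I$. By (9),
$$
\frac{1-\alpha}nH_\alpha(W)\ge\mathbb E_\nu\Phi_\alpha(\nu_{Z_I|U})-\mathbb E_{\bar\nu}\log K-\frac{2\Delta_n}n. \tag{10}
$$
We have $\bar\nu\to Q$, because $nD(\bar\nu\|Q)\le D(\nu_{Z^n}\|Q^{\otimes n})\le2\Delta_n$.

Given $U=(i,w,x^{i-1},y_{i+1}^n)$, the law of $Z_i$ is proportional to
$$
K(z_i)\Big[\sum_{x_{i+1}^n}u_w(x^n)\prod_{j>i}K(z_j)\Big]\Big[\sum_{y^{i-1}}v_w(y^n)\prod_{j<i}K(z_j)\Big].
$$
It therefore lies in the compact set $\mathcal M$ of distributions $KA$ with $A$ rank one and supported in $\mathcal S$. The convex hull of $\{(\mu,\Phi_\alpha(\mu)):\mu\in\mathcal M\}$ is compact. So every limit point $(Q,\phi)$ of $(\bar\nu,\mathbb E_\nu\Phi_\alpha(\nu_{Z_I|U}))$ is a finite convex combination
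$$
Q=\sum_j\lambda_jKA_j,\qquad\phi=\sum_j\lambda_j\Phi_\alpha(KA_j).
$$
Dividing by $K$ shows that $(\lambda_jA_j)$ is a decomposition $P$ of $\pi$, with $J_\alpha(Q,P)=\phi-D(Q\|\pi)$. Thus (10) gives $(1-\alpha)\widetilde R_\alpha\ge\min_PJ_\alpha(Q,P)$.

The right side is finite and concave in $Q$, so its supremum over $Q$ with support $\mathcal S$ equals its maximum over all $Q$. This proves $\widetilde R_\alpha\ge\Lambda_\alpha$.

### B. Achievability

Here $\alpha\in[0,1)$. Fix a decomposition $P=(A_w)$. A *cell* $c$ consists of a sequence $w^n$ and a set $\mathcal R_c$. This set is the product of a conditional type class of $x^n$ given $w^n$ and a conditional type class of $y^n$ given $w^n$. The matrix $\bigotimes_iA_{w_i}$ has a constant value $a_c$ on $\mathcal R_c$, and we keep only cells with $a_c>0$. Then $\sum_ca_c\mathbf 1_{\mathcal R_c}=\pi^{\otimes n}$.

**Lemma 2 (Sampling).** *Let $\mathcal D$ be a set of cells, with numbers $0<b_c\le\min_{\mathcal R_c}\pi^{\otimes n}$. Put $F=\sum_{c\in\mathcal D}a_c\mathbf 1_{\mathcal R_c}$ and $b=\max_{c\in\mathcal D}b_c\mathbf 1_{\mathcal R_c}$. If $n$ is large enough in terms of $|\mathcal S|$, there are $\hat a_c\ge0$ such that $\hat F=\sum_{c\in\mathcal D}\hat a_c\mathbf 1_{\mathcal R_c}$ satisfies*
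$$
|\hat F(z^n)-F(z^n)|\le\frac1{2n}\sqrt{b(z^n)\pi^{\otimes n}(z^n)}\quad\text{for all }z^n, \tag{11}
$$
$$
\sum_{c\in\mathcal D}(\hat a_c|\mathcal R_c|)^\alpha\le2n^4\sum_{c\in\mathcal D}a_cb_c^{\alpha-1}|\mathcal R_c|^\alpha. \tag{12}
$$

The proof is in Appendix A.

Call a pair $(w^n,z^n)$ of positive probability *typical* if its joint type $T$ is within $n^{-1/3}$ of $T_ZP_{W|Z}$ in each entry. Let $\mathcal D$ consist of the cells that contain a typical pair, and take $b_c=\min_{\mathcal R_c}\pi^{\otimes n}$. By Hoeffding's inequality, given any $z^n\in\mathcal S^n$, the pair is typical with probability $1-o(1)$, uniformly in $z^n$. So $F$ equals $(1+o(1))\pi^{\otimes n}$ uniformly, and by (11) so does $\hat F$. After normalization, $\hat F$ is a code with $\Delta_n\to0$ whose common variable is the cell.

For a cell containing a typical pair of type $T$,
$$
\begin{aligned}
\log a_c&=n\,\mathbb E_T\log(\pi P_{W|Z})\le n[\mathbb E_T\log\pi-H_T(W|Z)],\\
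\log|\mathcal R_c|&\le n[H_T(X|W)+H_T(Y|W)],\\
\log(1/b_c)&\le n\,\mathbb E_T\mathcal H(T_{Z|W}).
\end{aligned}
$$
The last line holds because the conditional type of any point of $\mathcal R_c$ couples $T_{X|W}$ and $T_{Y|W}$. There are at most $e^{nH_T(W)}$ such cells for each of polynomially many types $T$. By (7) and uniform continuity, the right side of (12) is at most $\exp(n\max_QJ_\alpha(Q,P)+o(n))$. Now (8) gives $R_\alpha\le\Lambda_\alpha$. With the converse and (2), this proves the formula and the bound on $G_\alpha$ in Statement 1.

We record a second use of Lemma 2. Take an optimizer of (4), let $\mathcal D$ contain all cells, and let $b_c$ be the constant value of $\bigotimes_iB_{w_i}$ on $\mathcal R_c$. Restricting the sum that defines the norm to $\mathcal R_c$ gives $a_cb_c^{\alpha-1}|\mathcal R_c|^\alpha\le\prod_i\|A_{w_i}\|_{B_{w_i}}$. Each $w^n$ has polynomially many cells, so
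$$
\sum_ca_cb_c^{\alpha-1}|\mathcal R_c|^\alpha\le n^{O(1)}\zeta_\alpha^n,\qquad\text{and hence}\quad R_\alpha\le\Lambda^{\rm UB}_\alpha. \tag{13}
$$

It remains to prove additivity for $\alpha\ge1/2$. Product codes show that $R_\alpha=\Lambda_\alpha$ is subadditive. For the reverse inequality, fix $Q_1,Q_2$ and a decomposition $P=(A_w)$ of $\pi_1\otimes\pi_2$. The rank-one matrices
$$
A'_{w,y_2}(z_1)=\sum_{x_2:\,\pi_2(z_2)>0}A_w(z_1,z_2)\frac{Q_2(z_2)}{\pi_2(z_2)}
$$
form a decomposition $P'$ of $\pi_1$. Symmetrically, $(w,x_1)$ indexes a decomposition $P''$ of $\pi_2$. Lemma 1 gives $J_\alpha(Q_1\otimes Q_2,P)\ge J_\alpha(Q_1,P')+J_\alpha(Q_2,P'')$, as required.

### C. Failure below Order $1/2$

Fix $\alpha\in[0,1/2)$. On $\mathcal X=\mathcal Y=\mathbb Z_5\times\{1,\dots,N\}$, define
$$
M((i,k),(j,l))=\begin{cases}\mathbf 1\{k=l\},&i=j,\\ \eta,&i-j=\pm1,\\ 1/\eta,&i-j=\pm2,\end{cases}
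$$
with $0<\eta<1$, and let $\pi=M/|M|$. Replacing $\pi$ by $M$ adds $\alpha\log|M|$ to both $J_\alpha$ and $\frac12\log\zeta_\alpha(\pi^{\otimes2})$. We may therefore compute with $M$.

*One letter.* Let $Q$ be uniform on the diagonal, so that $-D(Q\|M)=\log5N$. Each $\mu=Q_{Z|W=w}$ is diagonal and rectangular. It thus uses at most one label $k$ for each $i$, and can be viewed as a distribution $p$ on $\mathbb Z_5$.

Put $m(p)=\max_i\min\{p_i,p_{i+1}\}$. The coupling that swaps mass $m(p)$ between two neighbors and fixes the rest shows that
$$
\Phi_\alpha(\mu)\ge-(1-2\alpha)H(p)+2(1-\alpha)m(p)\log(1/\eta).
$$
If $m(p)=0$, then $H(p)\le\log2$. By compactness there is $m_0>0$ such that $m(p)\le m_0$ implies $H(p)\le\log2.1$. Choose $\eta$ with $m_0\log(1/\eta)\ge\log5$. Then $\Phi_\alpha(\mu)\ge-(1-2\alpha)\log2.1$ in all cases, and
$$
\min_PJ_\alpha(Q,P)\ge\log5N-(1-2\alpha)\log2.1. \tag{14}
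$$

*Two letters.* We use Shannon's code for the pentagon [14]. For each $j\in\mathbb Z_5$ and each choice of ten labels $k_i,k_i'$, let
$$
\mathcal A=\{((i,k_i),(2i+j,k_i')):i\in\mathbb Z_5\}.
$$
Two distinct points of $\mathcal A$ differ by $\pm1$ in one coordinate and by $\pm2$ in the other. Hence $M^{\otimes2}=1$ on $\mathcal A\times\mathcal A$. Take $B=\mathbf 1_{\mathcal A\times\mathcal A}$ and $A=N^{-8}B$. These $5N^{10}$ pairs contribute $5^{1+2\alpha}N^2$ to (4).

Divide $M^{\otimes2}$ into blocks according to the four $\mathbb Z_5$ coordinates. The matrices $A$ reproduce the diagonal blocks exactly. They sum to the constant $N^{-2}$ on blocks joining distinct words of one code, and vanish on all other blocks. Each nonzero block of the remainder is therefore either a positive constant of mass $O(N^4)$, or a sum of $N$ rank-one matrices of mass $O(N^2)$ each. Taking $B=A$ for these pieces adds $O(N^{4\alpha}+N^{1+2\alpha})=o(N^2)$. Thus
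$$
\tfrac12\log\zeta_\alpha(M^{\otimes2})\le\log5N-(1-2\alpha)\log\sqrt5+o(1).
$$
Since $\sqrt5>2.1$, (13) and (14) give $R_\alpha(\pi)\le\frac12\Lambda^{\rm UB}_\alpha(\pi^{\otimes2})<\Lambda_\alpha(\pi)$ for large $N$. ∎

## V. Proof of Theorem 2

For a product source all the quantities vanish, so we assume Condition 1 and take $\alpha\ge1/2$. Theorem 1 gives the lower bound on $G_\alpha$. We show that, for $\alpha$ near one, $\Lambda_\alpha=\Lambda^{\rm UB}_\alpha$ and this rate is achieved exactly.

### A. Equality of the Two Expressions

**Lemma 3.** *Let $L\ge0$ satisfy $\langle L,\pi\rangle>0$. Suppose that for every rectangular $\mu$, some minimizer $B$ in (1) satisfies $\langle L,A\rangle\le\|A\|_B$ for all rank-one $A$. Then $(1-\alpha)\Lambda_\alpha(\pi)\ge\log\langle L,\pi\rangle$.*

*Proof.* Given $\mu$ and $B$, the matrix $A=(\mu_X\otimes\mu_Y)^\alpha B^{1-\alpha}$ has rank one, and $\|A\|_B=1$. By Jensen's inequality,
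$$
0\ge\log\langle L,A\rangle\ge H(\mu)+\mathbb E_\mu\log(LA)=\mathbb E_\mu\log L-\Phi_\alpha(\mu).
$$
Take $Q=L\pi/\langle L,\pi\rangle$. Then every $P$ satisfies
$$
J_\alpha(Q,P)\ge\mathbb E_Q\log L-D(Q\|\pi)=\log\langle L,\pi\rangle.\qquad∎
$$

For $M\in\mathbb R_+^{\mathcal S}$, consider the minimum in (4) with $\sum_wA_w=M$, keeping the constraints $B_w\le\pi$. This is a finite sublinear function of $M$. It has a subgradient $L$ at the interior point $\pi$. Thus $\langle L,\pi\rangle=\zeta_\alpha\ge1$, and $\langle L,A\rangle\le\|A\|_B$ for all rank-one $A$ and rank-one $B\le\pi$.

Taking $A=B=\pi(z)\mathbf 1_{\{z\}}$ gives $L(z)\pi(z)\le\pi(z)^\alpha$. Therefore, for each $z\in\mathcal S$,
$$
L(z)\pi(z)\ge1-\sum_{z'\ne z}\pi(z')^\alpha.
$$
The right side is positive for $\alpha$ near one. For such $\alpha$, Lemma 3 gives $\Lambda_\alpha\ge\Lambda^{\rm UB}_\alpha$. The reverse inequality follows from Theorem 1 and (13).

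### B. A Code That Is Accurate on Likely Sequences

The next lemma says that the optimal $B_w$ stay below $\pi$ by a margin that does not depend on $\alpha$. It is proved in Appendix B.

**Lemma 4 (Uniform Margin).** *Under Condition 1, there is $\delta>0$ such that for all $\alpha$ sufficiently close to one, every optimizer of (4) with $|\mathcal W|\le|\mathcal S|$ satisfies*
$$
\mathbb E_P\min\Big\{1,\log\frac{\pi(Z)}{B_W(Z)}\Big\}\ge3\delta.
$$

Fix such an optimizer. Put
$$
\xi=\log\frac1\pi,\qquad h=H(\pi)+\delta,\qquad
\kappa=\min\Big\{\frac\delta2,\frac{2\delta^2}{(1+\max_{\mathcal S}\xi)^2}\Big\}.
$$
These do not depend on $\alpha$. Call $z^m$ *heavy* if $\pi^{\otimes m}(z^m)\ge e^{-(m+1)h}$. Hoeffding's inequality gives
$$
\pi^{\otimes m}\Big\{\sum_{i=1}^m\xi(z_i)\ge mh\Big\}\le e^{-\kappa m}. \tag{15}
$$
In particular, the non-heavy sequences have mass at most $e^{-\kappa m}$.

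At length $m$, take $b_c$ as in (13), and let $\mathcal D$ be the set of cells with $b_c\le e^{-m(h+\delta)}$. By Lemma 4, the bounded variable $\min\{\xi(Z)+1,\log(1/B_W(Z))\}$ has mean at least $h+2\delta$. So the discarded cells have mass at most $e^{-\kappa m}$, again by Hoeffding's inequality.

On heavy sequences, $b\le e^{h-m\delta}\pi^{\otimes m}$. For large $m$, the error in (11) is therefore at most $e^{-\kappa m}\pi^{\otimes m}$ on these sequences. Lemma 2 and (13) now show that $F_m:=\hat F/(1+e^{-\kappa m})$ has four properties:

- **(a)** $F_m\le(1+\frac1{2m})\pi^{\otimes m}$ everywhere.
- **(b)** $F_m\le\pi^{\otimes m}$ on heavy sequences.
- **(c)** $|F_m|\ge1-4e^{-\kappa m}$, as is seen by summing over heavy sequences.
- **(d)** $F_m$ is a sum of rank-one matrices of cost $m^{O(1)}\zeta_\alpha^m$.

Here the *cost* of a family $(A_j)$ is $\sum_j|A_j|^\alpha$.

### C. Removing the Overshoot

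The matrix $F_m$ may exceed $\pi^{\otimes m}$ on unlikely sequences. Scaling it down would leave a residual of polynomially small mass, which is too large for our purpose. We instead use a stopping rule that removes weight mainly from unlikely sequences.

For $z^n\in\mathcal S^n$, let $\tau$ be the first $d\ge1$ with $\sum_{i\le d}\xi(z_i)<dh$, and let $\tau=\infty$ if there is none. Define
$$
M(z^n)=\begin{cases}\pi^{\otimes\tau}(z^\tau)F_{n-\tau}(z_{\tau+1}^n),&\tau\le n/2,\\0,&\text{otherwise},\end{cases}
$$
and $M=0$ outside $\mathcal S^n$. Let $\overline M$ be the average of $M$ over the $n$ cyclic shifts of the coordinates.

**Claim 1.** $\overline M\le\pi^{\otimes n}$.

*Proof.* Suppose first that $\sum_{i\le n}\xi(z_i)<nh$. For each shift that stops, the sum of $\xi$ over the prefix is at least $(\tau-1)h$, because $\xi\ge0$. The sum over the suffix is then less than $(n-\tau+1)h$. So the suffix is heavy, and (b) applies.

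Suppose instead that $\sum_{i\le n}\xi(z_i)\ge nh$. As in the cycle lemma [15], start the sequence just after an index $j\in\{0,\dots,n-1\}$ minimizing $\sum_{i\le j}(\xi(z_i)-h)$. All partial sums of $\xi-h$ along this shift are nonnegative, so it never stops and contributes zero. Applying (a) to the other shifts, with $n-\tau\ge n/2$, gives
$$
\overline M(z^n)\le\frac{n-1}n\Big(1+\frac1n\Big)\pi^{\otimes n}(z^n)\le\pi^{\otimes n}(z^n).\qquad∎
$$

By (15), $\pi^{\otimes n}\{\tau>d\}\le e^{-\kappa d}$ for $d\le n$. With (c), this shows that the nonnegative residual $\pi^{\otimes n}-\overline M$ has mass $O(e^{-\kappa n/2})$. Take $\alpha$ so close to one that
$$
(1-\alpha)\log(|\mathcal X||\mathcal Y|)\le\alpha\kappa/2.
$$
Decompose the residual into its rows. By concavity of $t\mapsto t^\alpha$, this costs at most
$$
|\mathcal X|^{n(1-\alpha)}O(e^{-\alpha\kappa n/2})=O(1).
$$
Decompose $\overline M$ according to the shift, the stopped prefix, and the rank-one term of $F_{n-\tau}$. The prefixes contribute the factor
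$$
\sum_d\ \sum_{z^d:\,\tau=d}\pi^{\otimes d}(z^d)^\alpha\le\sum_{d\ge1}|\mathcal S|^{d(1-\alpha)}e^{-\alpha\kappa(d-1)}=O(1).
$$
The shifts contribute the factor $n^{1-\alpha}$. By (d) and $\zeta_\alpha\ge1$, we have an exact decomposition of $\pi^{\otimes n}$ of cost $n^{O(1)}\zeta_\alpha^n$. Hence $G_\alpha(\pi^{\otimes n})\le n\Lambda^{\rm UB}_\alpha+O(\log n)$. ∎

## VI. Proof of Theorem 3

### A. Upper Bound in (5)

Put $r=1/\alpha\in(1,2]$, $t=a/\bar a$, and $\theta=\epsilon/\bar\epsilon=2t/(1+t^2)$. Let
$$
A_0=\tfrac12(\bar a,a)\otimes(\bar a,a),\qquad B_0=\tfrac{\bar\epsilon}2(1,\theta)\otimes(1,\theta).
$$
Obtain $A_1,B_1$ by flipping both bits. Then $A_0+A_1=\pi$ and $B_0,B_1\le\pi$. With $\|u\|_*=(u_0^r+\theta^{1-r}u_1^r)^{1/r}$, we have
$$
\|u\otimes v\|_{B_0}=(\bar\epsilon/2)^{\alpha-1}\|u\|_*\|v\|_*.
$$
Therefore $\zeta_\alpha\le\zeta^*:=(\bar\epsilon/2)^{\alpha-1}\|(\bar a,a)\|_*^2$. By Theorem 1 and (13), $\Lambda_\alpha\le(\log\zeta^*)/(1-\alpha)$. This is the expression in (5).

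### B. Lower Bound in (5)

Let $\sigma=(t/\theta)^{r-1}=(\frac{1+t^2}2)^{r-1}$. Since $1<r\le2$, we have $t<\sigma<1$. So $k=(\sigma-t)/(1-\sigma t)$ lies in $(0,1)$, and $(t+k)/(1+kt)=\sigma$. Define
$$
L_0=\begin{pmatrix}1&k\\k&1\end{pmatrix},\qquad\psi(s)=\frac{1+2ks+s^2}{\|(1,s)\|_*^2}.
$$
For $s=e^y$, the derivative $\psi'(s)$ has the sign of
$$
g(y)=\log\frac{e^y+k}{1+ke^y}-(r-1)(y-\log\theta).
$$
For $s<1$ we have $g''(y)=ks[(s+k)^{-2}-(1+ks)^{-2}]>0$. Also $g(\log t)=0$ and $g(0)<0$. Hence $g>0$ on $(-\infty,\log t)$ and $g<0$ on $(\log t,0]$. So $t$ maximizes $\psi$ on $[0,1]$.

If $u_1>u_0$, swapping the two coordinates preserves $u^\top L_0u$ and decreases $\|u\|_*$. Thus $u^\top L_0u\le\psi(t)\|u\|_*^2$ for all $u\ge0$. Since $L_0$ is positive definite, the Cauchy–Schwarz inequality gives
$$
u^\top L_0v\le\psi(t)\|u\|_*\|v\|_*.
$$

Set $L=(\bar\epsilon/2)^{\alpha-1}L_0/\psi(t)$. By the last inequality and symmetry, $\langle L,A\rangle\le\|A\|_{B_w}$ for all rank-one $A$ and $w\in\{0,1\}$, with equality at $A=A_w$. In particular, $\langle L,\pi\rangle=\zeta^*$.

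If $\mu_X(1)=p$ and $\mu_Y(1)=q$, the largest probability of $X\ne Y$ over couplings is $\min\{p+q,2-p-q\}$. So the minimum in (1) is always attained by $B_0$ or $B_1$. Lemma 3 now proves the formula in (5).

Finally, $\Lambda_\alpha=R_\alpha$ is nonincreasing in $\alpha$, and the formula gives
$$
\Lambda_{1/2}=\log\frac{(1+\rho+\rho t)^2}{1+\rho}\le3\rho.
$$

### C. Weak Correlation

The source is the uniform law with weight $1-\rho$ plus two point masses with weight $\rho/2$ each. This gives the upper bound in (6).

For the lower bound, use the uniform measure on $\{0,1\}^n$. Let $T_\rho$ be the noise operator, with kernel $4^n\pi^{\otimes n}$. Its eigenvalues are $\rho^j$, with multiplicities $\binom nj$. An exact code writes this kernel as $\sum_wf_w\otimes g_w$ with $f_w,g_w\ge0$, where
$$
\|f_w\|_1\|g_w\|_1=P_W(w),\qquad\|f_w\|_\infty\|g_w\|_\infty\le(1+\rho)^n.
$$
Take $s\in(0,1]$ with $q:=\alpha(1+s)\le1$. Hypercontractivity [16, Chapter 9] gives
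$$
\|T_{\sqrt s}f\|_2\le\|f\|_{1+s}\le\|f\|_1^{1/(1+s)}\|f\|_\infty^{s/(1+s)}.
$$
For $0<q\le1$, the sum of the $q$-th powers of the singular values is subadditive [17]. Applying this to $T_{s\rho}=\sum_wT_{\sqrt s}f_w\otimes T_{\sqrt s}g_w$ yields
$$
(1+(s\rho)^q)^n\le\sum_w\big(\|T_{\sqrt s}f_w\|_2\|T_{\sqrt s}g_w\|_2\big)^q\le(1+\rho)^{n\alpha s}\sum_wP_W(w)^\alpha.
$$
Hence
$$
(1-\alpha)\overline G_\alpha\ge\log\big(1+(s\rho)^{\alpha(1+s)}\big)-\alpha s\rho.
$$
Choose $s=1/\log(1/\rho)$, which is admissible for small $\rho$. Then $(s\rho)^s\to1/e$ and $s\rho=o((s\rho)^\alpha)$. This proves (6). ∎

## Appendix A: Proof of Lemma 2

Let $q_c=\min\{1,n^4a_c/b_c\}$. Independently for each cell, set $\hat a_c=a_c/q_c$ with probability $q_c$, and $\hat a_c=0$ otherwise. Then $\mathbb E\hat F=F$.

Fix $z^n$, and write $b=b(z^n)$ and $p=\pi^{\otimes n}(z^n)$. We may assume $0<b\le p$. Each non-deterministic summand of $\hat F(z^n)$ lies in $[0,b/n^4]$, and the total variance is at most $bp/n^4$. By Bernstein's inequality, (11) fails at $z^n$ with probability at most $2e^{-n^2/16}$. The union bound over $\mathcal S^n$ tends to zero.

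The left side of (12) has expectation $\sum_cq_c^{1-\alpha}(a_c|\mathcal R_c|)^\alpha$, which is at most half of the right side. By Markov's inequality, (12) holds with probability at least $1/2$. So some realization satisfies both (11) and (12). ∎

## Appendix B: Proof of Lemma 4

*Step 1: in a minimizer of $\Psi$, the support of every nonzero $A_w$ is a maximal rectangle.* Suppose not. After possibly exchanging $X$ and $Y$, there are a term $A_1=u\otimes v$ and a symbol $x'$ with $u(x')=0$ and $\{x'\}\times\operatorname{supp}v\subseteq\mathcal S$. Choose $\beta>0$ with $\beta\mathbf 1_{\{x'\}}\otimes v\le\pi$.

For small $t>0$, replace $u$ by $u+\beta t\mathbf 1_{\{x'\}}$, and multiply all terms by $1-t$. The remainder $t[\pi-(1-t)\beta\mathbf 1_{\{x'\}}\otimes v]$ is nonnegative. Decompose it into single entries. The new symbol raises the entropy term in $\Psi$ by $\beta|v|\,t\log(1/t)+O(t)$. All other changes are $O(t)$, because $\mathcal H$ is Lipschitz on each rectangle. Thus $\Psi$ decreases for small $t$, a contradiction.

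*Step 2: the limit $\alpha\uparrow1$.* Put $V=P_{Z|W}(Z|W)/B_W(Z)$. Jensen's inequality and (1) give
$$
\frac1{1-\alpha}\log\sum_w\|A_w\|_{B_w}
=\frac1{1-\alpha}\log\mathbb E\Big[\mathbb E\big[V^{(1-\alpha)/\alpha}\,\big|\,W\big]^\alpha\Big]
\ge\mathbb E\log V\ge\Psi(P). \tag{16}
$$
If $P$ is fixed and each $B_w$ is a minimizer in (1), the left side tends to $\Psi(P)$ as $\alpha\uparrow1$. Hence $\Lambda^{\rm UB}_\alpha\to\min_P\Psi(P)$.

*Step 3: compactness.* If the lemma fails, there are $\alpha_j\uparrow1$ and corresponding optimizers for which the expectation in the lemma tends to zero. Pass to a subsequence along which all the matrices converge, allowing zero terms in the limit $(A_w,B_w)$.

By (16) and the continuity of $\Psi$, the limit minimizes $\Psi$. The expectation in the lemma is continuous and its integrand is nonnegative, so $B_w=\pi$ on $\operatorname{supp}A_w$ for every $w$. Take $w$ with $A_w(z_0)>0$. By Step 1, $\pi$ has rank one on a maximal rectangle containing $z_0$. This contradicts Condition 1. ∎
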